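# Compact schemes of optimal order on arbitrary grids for the modified subdiffusion and diffusion-wave equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Vong constructed three-point schemes of order $\tau^2+h^4$ for two time-fractional equations. For all $s,m\ge1$ we construct an unconditionally stable scheme of order $\tau^{2s}+h^{2m}$ that solves $s$ tridiagonal systems per step. The estimate holds in the maximum norm on arbitrary grids. It has no logarithmic factor, and its constant is independent of the fractional orders, up to and including the wave equation. On graded grids the full order persists for singular solutions. We also prove that $2s$ is the highest order that positive convolution quadratures with $s$ unknowns per step can attain uniformly in the fractional order.

## 1. Introduction

On $0<x<1$, $0<t\le1$, consider

$$u_t=(\kappa_1\partial_t^\alpha+\kappa_2\partial_t^\beta)u_{xx}+g,\qquad 0\le\beta\le\alpha\le1,\quad \kappa_1>0,\ \kappa_2\ge0,\tag{SD}$$

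$${}^C\partial_t^\gamma u=\kappa u_{xx}+g,\qquad 1\le\gamma\le2,\quad\kappa>0.\tag{DW}$$

The derivatives are of Riemann–Liouville type in (SD) and of Caputo type in (DW). For (SD) we put $\kappa=\kappa_1+\kappa_2$ and $\gamma=1-\alpha$.

We take zero initial and Dirichlet data. The problems in [1] reduce to this case by rescaling, subtracting $u(x,0)$ (and $tu_t(x,0)$ for (DW)), and then subtracting the linear interpolant of the boundary values. This reduction is harmless because we never assume that $g$ vanishes on the boundary.

### Known results

Wang and Vong [1] give the bound $O(\tau^2+h^4)$ in the discrete $L^2$ norm on uniform grids. Their proof rests on positivity of the discrete fractional operators. Related and later work includes the following, where $s$ is the number of temporal unknowns per step.

- **Compact schemes.** Ding and Li [2] obtain $O(\tau^2+h^6)$ and $O(\tau^2+h^8)$ for (SD), with five- and seven-point stencils.
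- **Multistep convolution quadrature.** Jin, Li and Zhou [3] obtain orders up to six at positive times, with uniform steps and nonsmooth data. For (DW) with $\gamma$ near 2, their methods of order above two are only conditionally stable.
- **Discontinuous Galerkin methods.** Mustapha and McLean [4] prove nodal order three, up to a logarithm, for (DW) with $s=2$. Mustapha and Schötzau [5] prove arbitrary-order and root-exponential convergence for (DW), in a weak norm. For subdiffusion, Mustapha [6] proves algebraic orders below $s$, and root-exponential convergence, in $L^\infty(L^2)$.
- **Runge–Kutta convolution quadrature.** These methods [7], including the Gauss version [8], suffer order reduction. The general variable-step theory [9] gives suboptimal orders for smooth data vanishing at $t=0$.

The best variable-step result I know is due to Guo and López-Fernández [10]. For transfer operators analytic off the negative axis and bounded by $C|z|^{-\mu}$, $0<\mu<1$, the $s$-stage Radau IIA method has error

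$$O\big((1+|\log\tau_{\min}|)\,\tau^{\min\{2s-1,\;s+1+\mu\}}\big).$$

They also prove a graded-mesh version for singular data. Their hypothesis covers subdiffusion but excludes (DW) with $\gamma>1$, whose transfer operator has nonreal poles.

Contour-quadrature methods such as [11] are also highly accurate. They form a different class, in which the number of elliptic solves needed for one time value grows with the accuracy.

### What is new

1. **Theorem 1** gives order $2s$ in time and $2m$ in space for both equations, in the maximum norm over the grid points. There is no order reduction, logarithm, step-ratio condition or coupling between $\tau$ and $h$. The constant is independent of $\alpha,\beta,\gamma$. For example, one complex tridiagonal solve per step gives $O(\tau^4+h^{2m})$.
2. **Theorem 2** gives the same orders on graded grids under hypotheses on $g$ alone. It requires no compatibility of $g$ at $t=0$ or at the boundary.
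3. **Theorem 3** shows that $2s$ is optimal among positive convolution quadratures that are accurate uniformly in the fractional order.

The main device is a local *folding* of the data, which intertwines exact integration with Gauss integration to order $2s$. Modifying stage data to avoid order reduction is known for equations without memory [12, 13, 14]. Our discrete fractional integrals are generalized convolution quadratures in the real-axis form used in [10]. Positivity of Runge–Kutta convolution quadrature is studied in [15], and nodal superconvergence in space is classical [16]. Theorem 3 is a relative of the Dahlquist and Daniel–Moore barriers [17, 18].

## 2. The scheme and the results

Let $I^\nu$ be the Riemann–Liouville integral, $I=I^1$, and $I^0$ the identity. Put $w=u_t$ for (SD) and $w={}^C\partial_t^\gamma u$ for (DW). Both problems become

$$w-\mathcal B\mathcal Aw_{xx}=g,\qquad u=I\mathcal Aw,\tag{1}$$

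where

$$\text{(SD): }\ \mathcal A=I^0,\quad \mathcal B=\kappa_1I^{1-\alpha}+\kappa_2I^{1-\beta};\qquad \text{(DW): }\ \mathcal A=I^{\gamma-1},\quad \mathcal B=\kappa I.$$

Thus $u=I^{\bar\gamma}w$ with $\bar\gamma=\max\{1,\gamma\}$.

Take any grids $0=t_0<\dots<t_N=1$ and $0=x_0<\dots<x_M=1$, with steps $\tau_j,h_i$ and largest steps $\tau,h$. We write $(\cdot,\cdot)$ for the spatial $L^2$ product, and $\|\cdot\|$ for the $L^2$ norm in all free variables.

**Discrete integrals.** Let $X_\tau$ consist of the discontinuous piecewise polynomials in $t$ of degree less than $s$. Let $P$ be the $L^2$ projection onto $X_\tau$, and put $J=PI$ on $X_\tau$. This is integration by the $s$-stage Gauss method.

For $0<\nu<1$ let $d\mu_\nu=\pi^{-1}\sin(\pi\nu)\,\xi^{-\nu}d\xi$ on $(0,\infty)$, and let $\mu_1$ be the unit mass at $0$. Then

$$\int\frac{d\mu_\nu(\xi)}{z+\xi}=z^{-\nu},\qquad I^\nu=\int I_\xi\,d\mu_\nu(\xi),\qquad I_\xi f(t):=\int_0^te^{-\xi(t-v)}f(v)\,dv.\tag{2}$$

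Define

$$J_\xi=J(1+\xi J)^{-1},\qquad J^\nu=\int J_\xi\,d\mu_\nu(\xi),\qquad J^0=1.$$

By Lemma 3 below, $J^\nu$ is the principal power of the block lower triangular matrix $J$. Obtain $\mathcal A_\tau,\mathcal B_\tau$ from $\mathcal A,\mathcal B$ by replacing each $I^\nu$ with $J^\nu$.

**Folding.** On the reference cell $[-1,1]$, let $L_k$ be the Legendre polynomials, and let $J=PI$ with integration from $-1$. Set

$$SL_k=L_k\quad(k<s),\qquad SL_s=0,$$
$$SL_{k+1}=SL_{k-1}+(2k+1)JSL_k\quad(s\le k\le2s-2).\tag{3}$$

If $f$ has Legendre coefficients $f_k$, put $Sf=\sum_{k<2s}f_k\,SL_k$. For example, $s=2$ gives $Sf=f_0+(f_1+f_3)L_1$. Applying this on each cell defines $S:L^1(0,1)\to X_\tau$.

Let $P_x,S_x$ be the corresponding operators on the spatial grid, with $m$ in place of $s$.

**The scheme.** Let $V_h$ consist of the continuous piecewise polynomials in $x$ of degree at most $m$ that vanish at $0$ and $1$. Find $W\in X_\tau\otimes V_h$ such that

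$$(P_xW,\chi)+(\mathcal B_\tau\mathcal A_\tau W_x,\chi')=(SS_xg,\chi)\quad(\chi\in V_h),\qquad U=I\mathcal A_\tau W.\tag{4}$$

To allow singular solutions, define

$$[f]_\sigma=\max_{0\le k\le2s}\ \sup_{0<t\le1}\frac{t^{k-\sigma}\|\partial_t^kf(t)\|}{k!},\qquad 
\varepsilon_\sigma=\Big(\sum_{j=1}^N\tau_j\,t_j^{2\sigma}(\tau_j/t_j)^{4s}\Big)^{1/2}.$$

**Theorem 1.** On any grids, (4) has a unique solution. After cellwise elimination, each step requires $s$ tridiagonal solves. The scheme is unconditionally stable:

$$\max_{x,n}|U(x,t_n)|\le\kappa^{-1/2}\|SS_xg\|.\tag{5}$$

If $w\in L^2(0,1;H^{2m+1}\cap H_0^1)$ and $[w_{xx}]_\sigma<\infty$ for some $\sigma\ge0$, then

$$\max_{i,n}|(u-U)(x_i,t_n)|\le C^{s+m}(\kappa^{1/2}+\kappa^{-1/2})\Big(\varepsilon_\sigma[w_{xx}]_\sigma+\frac{h^{2m}}{(2m)!}\|w\|_{L^2(H^{2m+1})}\Big),\tag{6}$$

where $C$ is an absolute constant.

Three cases are worth recording.

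**(a) Arbitrary grids.** We always have $\varepsilon_{2s}\le\tau^{2s}$. So the error is $O(\tau^{2s}+h^{2m})$ when $w_{xx}$, extended by zero to $t<0$, is $C^{2s}$ in time. Some condition at $t=0$ is needed in [1] too; see Section 8.

**(b) Graded grids.** If $t_j=(j/N)^r$ with $r\ge1$, then $\tau_j/t_j\le rN^{-1}t_j^{-1/r}$. Comparing the sum with an integral gives

$$\varepsilon_\sigma=O(N^{-2s})\qquad\text{if }r(\sigma+\tfrac12)>2s.\tag{7}$$

**(c) Root-exponential convergence.** Suppose that $t^k\|\partial_t^kw_{xx}(t)\|$ and $\|w\|_{L^2(H^k)}$ are at most $D^{k+1}k!$ for all $k$. Take $m=s$ and $t_j=\theta^{N-j}$ for $j\ge1$. Then (6) is at most

$$C_1^s\big(\theta^{(N-1)/2}+(1-\theta)^{2s}+h^{2s}\big),\qquad C_1=C_1(D,\kappa).$$

Fix $h$ and $1-\theta$ small, and let $N$ be a large fixed multiple of $s$. The error is then $O(e^{-c\sqrt{Ns}})$, with constants depending only on $D$ and $\kappa$.

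For the next theorem put

$$b=\bar\gamma-\frac\gamma4,\qquad \eta=\Big(\sum_{i=1}^Mh_i\Big(\frac{h_i}{\min\{x_i,1-x_{i-1}\}}\Big)^{4m}\Big)^{1/2}.$$

**Theorem 2.** Let $0<\gamma<2$, $\sigma>\frac34\gamma-\bar\gamma$, and $-\frac12<a<\sigma+b-\frac12$. The grids are arbitrary, except that if $a<0$ we assume $t_j\le\varrho\,t_{j-1}$ for $j\ge2$. Then

$$\max_{i,n}|(u-U)(x_i,t_n)|\le C\Big(\varepsilon_a[g]_\sigma+\eta\sup_tt^{-\sigma}\|g(t)\|_{C^{2m+1}[0,1]}\Big).\tag{8}$$

Here $C$ depends on the equation and on $s,m,\sigma,a,\varrho$. In particular, suppose these norms of $g$ are finite, and take $M$ even and

$$t_j=(j/N)^r,\quad r\ge1,\ r>\frac{2s}{\sigma+b};\qquad x_i=1-x_{M-i}=\tfrac12(2i/M)^{r'}\ \ (i\le M/2),\quad r'>4m.$$

Then the error is $O(N^{-2s}+M^{-2m})$.

The value $\sigma=0$ is always allowed, so every smooth source is covered. For (SD) the value $\sigma=-\alpha$ is also allowed. This is the singularity produced by subtracting nonzero smooth initial data.

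To state the barrier, take unit steps. A convolution quadrature with $s$ unknowns per step is a sequence of real $s\times s$ matrices $Q_n$, $n\ge0$. Call it *positive* if

$$\sum_{j\le n}v_n^TQ_{n-j}v_j\ge0$$

for every finitely supported sequence $(v_n)$. For $s=1$ this is the property in [1, Lemmas 3.2 and 4.1]. Write $\widehat Q(z)=\sum_n Q_ne^{-nz}$. If $e^{nz}p(z)$ represents $e^{zt}$ on step $n$, then exact fractional integration from $-\infty$ multiplies this representation by $z^{-\nu}$.

**Theorem 3.** Let $p$ be a smooth $\mathbb R^s$-valued function with $p(0)\ne0$. Suppose positive quadratures $Q^{(\nu)}$, $0<\nu<1$, satisfy

$$|z^\nu\widehat Q^{(\nu)}(z)p(z)-p(z)|\le Cz^k\qquad(0<z\le z_0),\tag{9}$$

with $C$ and $z_0$ independent of $\nu$. Then $k\le2s$. The quadratures $J^\nu$, with data represented by $S$, attain $k=2s$.

**Cost of the data.** The scheme uses $2s\times2m$ moments of $g$ per cell. The theorems take these moments, and the weights of $J^\nu$, as exact. Computing the moments with the $2s\times2m$-point Gauss rule replaces $g$ by its interpolant $\tilde g$. By (5) and Lemma 1, this adds at most $C^{s+m}\kappa^{-1/2}\|g-\tilde g\|$ to the error.

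## 3. The folding operator

In Sections 3–5, $C$ is absolute unless stated otherwise. Lemmas 1–5 are written for scalar functions. Their proofs apply unchanged to functions with values in a Hilbert space.

For absolutely continuous $y$, define the defect

$$d(y)=Sy-y(0)-JSy'.$$

Let $d_x$ denote its spatial counterpart.

**Lemma 1.** The operator $S$ preserves the integral over every cell, and $\|Sf\|\le C^s\|f\|$. On a cell $\Delta=(t_{j-1},t_j)$,

$$\|d(y)\|_{L^\infty(\Delta)}\le C^s\Big(|y(t_{j-1})|+|y(t_j)|+\tau_j^{-1}\int_\Delta|y|\Big),\tag{10}$$

$$\|d(y)\|_{L^2(\Delta)}\le C^s\frac{\tau_j^{2s}}{(2s)!}\|y^{(2s)}\|_{L^2(\Delta)}.\tag{11}$$

*Proof.* On the reference cell, $(2k+1)IL_k=L_{k+1}-L_{k-1}$ for $k\ge1$. Put $q_l=SL_{s+l}$. Then $q_0=0$, and $q_1=L_{s-1}$ if $s\ge2$. Induction in (3) gives

$$q_l\in\operatorname{span}\{L_{s-l},\dots,L_{s-1}\}\qquad(1\le l\le s-1).$$

So each $q_l$ has mean zero, and $S$ preserves integrals.

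Let $|\cdot|_1$ be the sum of the absolute values of the Legendre coefficients. Then $|Jq_l|_1\le|q_l|_1/(s-l)$, and hence

$$|q_{l+1}|_1\le|q_{l-1}|_1+\frac{4s}{s-l}|q_l|_1.$$

It follows that $|q_l|_1\le\prod_{i=1}^s(1+4s/i)=\binom{5s}{s}\le32^s$. Thus $\|Sf\|_{L^\infty}\le C^s\|f\|_{L^1}$ on the reference cell, which gives the $L^2$ bound.

Since $S$ preserves cell integrals, $y(0)+ISy'$ equals $y$ at every node. Therefore, on $\Delta$,

$$d(y)=Sy-y(t_{j-1})-P\int_{t_{j-1}}^tSy'.$$

This expression is local and invariant under rescaling of the cell. Integrating by parts in the first $2s$ Legendre coefficients of $y'$, and using $|L_k'|\le k^2$, gives (10).

On the reference cell we have $SIL_k=JSL_k$ for $0\le k\le2s-2$. For $k<s$ this holds because $S=P$ on polynomials of degree at most $s$. For $k\ge s$ it is (3). Also $d(1)=0$. Hence the local defect vanishes on all polynomials of degree less than $2s$. Applying (10) to the Taylor remainder of $y$ gives (11). ∎

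**Lemma 2.** If $a\ge0$, then $\|d(y)\|\le C^s\varepsilon_a[y]_a$. The same holds for $-\frac12<a<0$, with $C=C(\varrho)$, provided $y(0)=0$ and $t_j\le\varrho t_{j-1}$ for $j\ge2$. In space,

$$\|d_x(y)\|\le C^m\eta\max_{k\le2m}\sup_x\ \min\{x,1-x\}^k|y^{(k)}(x)|.\tag{12}$$

*Proof.* If $\tau_j\le t_j/2$, then $|y^{(2s)}|/(2s)!\le2^{2s+1}t_j^{a-2s}[y]_a$ on the cell, and we use (11).

Otherwise $1\le(2\tau_j/t_j)^{2s}$. Under either set of hypotheses, the endpoint values and the mean of $|y|$ are at most $Ct_j^a[y]_a$, and we use (10).

In both cases

$$\|d(y)\|_{L^2(\Delta)}\le C^s\tau_j^{1/2}t_j^a(\tau_j/t_j)^{2s}[y]_a.$$

Square and sum. For (12), use the same two cases with $a=0$, according to whether $h_i\le\frac12\min\{x_i,1-x_{i-1}\}$. ∎

## 4. The discrete fractional integrals

For $\psi\in X_\tau$ and every $n$,

$$\int_0^{t_n}(J\psi)\psi\,dt=\int_0^{t_n}(I\psi)\psi\,dt=\tfrac12|I\psi(t_n)|^2.\tag{13}$$

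Thus $\|(1+\xi J)^{-1}\|\le1$ for $\xi\ge0$. A linear weight makes this positivity strict, uniformly in the grid and in $\nu$.

**Lemma 3.** The eigenvalues of $J$ have positive real part. Fix $n$, take norms over $(0,t_n)$, and put $\langle\phi,\psi\rangle=\int_0^{t_n}(2-t)\phi\psi\,dt$. For $0\le\nu\le1$ and $\psi\in X_\tau$,

$$\langle J^\nu\psi,\psi\rangle\ge\tfrac12|I\psi(t_n)|^2,\qquad \langle J^\nu\psi,\psi\rangle\ge\tfrac12\|J^\nu\psi\|^2.\tag{14}$$

In particular, $\|J^\nu\|\le4$.

*Proof.* Let $y=I\psi$. On each cell $(2-t)y'+sy$ has degree less than $s$, so it is orthogonal to $y-Py$. Consequently

$$\begin{aligned}\langle J\psi,\psi\rangle&=\int_0^{t_n}(2-t)yy'\,dt+s\|y-Py\|^2\\&\ge\tfrac12|y(t_n)|^2+\tfrac12\|y\|^2.\end{aligned}\tag{15}$$

Applying this with $n=N$ to the real and imaginary parts of an eigenvector proves the first claim.

Now write $\psi=\phi+\xi Y$, where $Y=J\phi=J_\xi\psi$. Since $\|J\phi\|\le\|I\phi\|$, (15) gives

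$$\langle J_\xi\psi,\psi\rangle\ge\tfrac12|I\phi(t_n)|^2+(\tfrac12+\xi)\|Y\|^2.$$

By Cauchy–Schwarz, $|I\psi(t_n)|^2\le(1+\xi)(|I\phi(t_n)|^2+\xi\|Y\|^2)$. Hence

$$\langle J_\xi\psi,\psi\rangle\ge\frac{|I\psi(t_n)|^2}{2(1+\xi)},\qquad \langle J_\xi\psi,\psi\rangle\ge\frac{1+\xi}2\|J_\xi\psi\|^2.$$

By (2), $\int(1+\xi)^{-1}d\mu_\nu=1$. Integrating the first inequality gives the first part of (14). The second part follows from Cauchy–Schwarz:

$$\|J^\nu\psi\|^2\le\int(1+\xi)\|J_\xi\psi\|^2d\mu_\nu\le2\langle J^\nu\psi,\psi\rangle.$$

The case $\nu=0$ is immediate. ∎

**Lemma 4.** Let $\sigma>-1$, $|\arg\xi|\le\vartheta<\pi/2$, and $y=I_\xi f$. Then

$$\frac{t^k|y^{(k)}(t)|}{k!}\le C^s[f]_\sigma\frac{t^{\sigma+1}}{1+|\xi|t}\qquad(0\le k\le2s).$$

The constant depends only on $\sigma$ and $\vartheta$. It is absolute when $\sigma\ge0$ and $\xi\ge0$.

*Proof.* Write

$$y(t)=\int_0^1t\,e^{-\xi t(1-v)}f(tv)\,dv,$$

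and let $c=\cos\vartheta$. Applying $t^l\partial_t^l/l!$ to the three factors gives quantities bounded respectively by

$$t,\qquad (2/c)^le^{-c|\xi|t(1-v)/2},\qquad [f]_\sigma(tv)^\sigma.$$

Now use Leibniz's rule and the bound

$$\int_0^1e^{-c|\xi|t(1-v)/2}v^\sigma dv\le \frac C{1+|\xi|t},$$

which follows by splitting the integral at $v=\frac12$. ∎

The next lemma is the reason there is no order reduction.

**Lemma 5.** For $\sigma\ge0$ and $0\le\nu\le1$,

$$[I^\nu f]_\sigma\le C^s[f]_\sigma,\qquad \|J^\nu Sf-SI^\nu f\|\le C^s\varepsilon_\sigma[f]_\sigma.$$

*Proof.* The case $\nu=0$ is trivial. Let $y=I_\xi f$ with $\xi\ge0$. Since $t\le1$, Lemma 4 gives $[y]_\sigma\le C^s[f]_\sigma/(1+\xi)$. Since $f=y'+\xi y$ and $y(0)=0$,

$$(1+\xi J)(J_\xi Sf-Sy)=JSy'-Sy=-d(y).$$

By (13) and Lemma 2,

$$\|J_\xi Sf-SI_\xi f\|\le\|d(y)\|\le\frac{C^s\varepsilon_\sigma[f]_\sigma}{1+\xi}.$$

Integrate both bounds against $\mu_\nu$. ∎

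## 5. Proof of Theorem 1

### Solvability and cost

The form $(P_x\phi,\chi)$ is positive definite on $V_h$. Indeed, if $P_x\chi=0$, then $\chi$ is a multiple of the Legendre polynomial of degree $m$ on each cell. That polynomial is nonzero at the endpoints, so $\chi(0)=0$ and continuity force $\chi=0$.

The $n$th diagonal block of $J$ is $\tau_nG$, where $G$ is a fixed $s\times s$ matrix. Triangularizing $G$ reduces step $n$ to $s$ problems with forms

$$(P_x\phi,\chi)+\omega(\phi',\chi').$$

Here $\omega=\kappa_1\lambda^{1-\alpha}+\kappa_2\lambda^{1-\beta}$ or $\omega=\kappa\lambda^\gamma$, with $\lambda$ an eigenvalue of $\tau_nG$. Since $\operatorname{Re}\lambda>0$, we have $\omega\notin(-\infty,0]$.

The form is therefore nonsingular on every subspace of the complexified $V_h$. In particular, the interior unknowns can be eliminated cell by cell, leaving a nonsingular tridiagonal system. For $s=2$ the eigenvalues of $G$ are $(3\pm i\sqrt3)/12$. Diagonalizing $G$ then gives two conjugate systems, so one solve suffices.

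### Stability

Suppose $\Theta\in X_\tau\otimes V_h$ satisfies

$$(P_x\Theta,\chi)+(\mathcal B_\tau\mathcal A_\tau\Theta_x,\chi')=(\rho,\chi)\quad(\chi\in V_h),\qquad\rho=P_x\rho.\tag{16}$$

Put $\Psi=\mathcal A_\tau\Theta$. Take $\chi=(2-t)\Psi(t)$ and integrate over $(0,t_n)$. Use the second inequality in (14) on the first term, and the first inequality on the second term. This gives

$$\tfrac12\|P_x\Psi\|^2+\tfrac\kappa2\|I\Psi_x(t_n)\|^2\le2\|\rho\|\,\|P_x\Psi\|\le2\|\rho\|^2+\tfrac12\|P_x\Psi\|^2.$$

Since $\max|\chi|\le\frac12\|\chi'\|$ on $H_0^1(0,1)$,

$$\max_x|I\mathcal A_\tau\Theta(x,t_n)|\le\kappa^{-1/2}\|\rho\|.\tag{17}$$

Taking $\Theta=W$ proves (5).

### A spatial comparison function

For $\psi\in H^2\cap H_0^1$, define $R\psi\in V_h$ by

$$((R\psi)',\chi')=-(S_x\psi'',\chi)\qquad(\chi\in V_h).\tag{18}$$

Taking $\chi=R\psi$ gives $\max|R\psi|\le C^m\|\psi''\|$. Put $\delta(\psi)=\|d_x(\psi)\|+\|d_x(\psi')\|$. We claim that

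$$\max_i|(R\psi-\psi)(x_i)|\le\delta(\psi),\qquad \|S_x\psi-P_xR\psi\|\le\delta(\psi).\tag{19}$$

Let $e=d_x(\psi')$, let $\bar e$ be its mean over $(0,1)$, and let $I_x$ be integration in $x$ from $0$. The function

$$\phi=I_x(S_x\psi'-e+\bar e)$$

belongs to $V_h$, because $S_x$ preserves integrals. Its derivative equals $P_xI_xS_x\psi''$ plus a constant. Integration by parts therefore shows that $\phi$ satisfies (18), so $\phi=R\psi$.

It follows that $R\psi-\psi=-I_x(e-\bar e)$ at the nodes, and that

$$S_x\psi-P_xR\psi=d_x(\psi)+P_xI_x(e-\bar e).$$

Since $\max|I_x(e-\bar e)|\le\|e\|$, this proves (19). Moreover, (11) gives

$$\delta(\psi)\le C^m\frac{h^{2m}}{(2m)!}\|\psi\|_{H^{2m+1}}.\tag{20}$$

### The error

Put $E_{\mathcal A}=\mathcal A_\tau S-S\mathcal A$, $E_{\mathcal B}=\mathcal B_\tau S-S\mathcal B$, and

$$E=\mathcal B_\tau\mathcal A_\tau S-S\mathcal B\mathcal A=\mathcal B_\tau E_{\mathcal A}+E_{\mathcal B}\mathcal A.$$

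Lemmas 3 and 5 give

$$\|E_{\mathcal A}w_{xx}\|+\kappa^{-1}\|Ew_{xx}\|\le C^s\varepsilon_\sigma[w_{xx}]_\sigma.\tag{21}$$

Apply $SS_x$ to the first equation in (1) and use (18):

$$(SS_xw,\chi)+(S\mathcal B\mathcal A(Rw)_x,\chi')=(SS_xg,\chi).$$

Subtract this from (4) and use (18) again. Then $\Theta=W-SRw$ satisfies (16) with

$$\rho=S(S_x-P_xR)w+S_xEw_{xx}.$$

Because $S$ preserves cell integrals, $IS\mathcal Aw(t_n)=u(t_n)$. Hence

$$(U-u)(t_n)=I\mathcal A_\tau\Theta(t_n)+RIE_{\mathcal A}w(t_n)+(Ru-u)(t_n).$$

At a spatial node, the three terms are bounded respectively by

$$\kappa^{-1/2}\|\rho\|,\qquad C^m\|E_{\mathcal A}w_{xx}\|,\qquad\delta(u(t_n)).$$

Finally, $u=I^{\bar\gamma}w$ with $1\le\bar\gamma\le2$, so $\|u(t_n)\|_{H^{2m+1}}\le2\|w\|_{L^2(H^{2m+1})}$. Now (19)–(21) and Lemma 1 give (6). ∎

## 6. Proof of Theorem 2

Constants may now depend on the parameters listed in the theorem. Note that $\sigma>-1$ and $\frac12<b<\frac32$.

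Fix $\theta\in(\pi/2,\pi/\bar\gamma)$, and let $\Gamma$ be the boundary of the sector $|\arg z|\le\theta$, oriented upward. Let $1/q(z)$ be the Laplace symbol of $\mathcal B\mathcal A$, namely $\kappa_1z^{\alpha-1}+\kappa_2z^{\beta-1}$ or $\kappa z^{-\gamma}$. In the sector,

$$|\arg q|\le\bar\gamma\theta<\pi,\qquad|q|\le C|z|^\gamma.$$

For (SD), the second bound holds because the arguments of the two summands differ by at most $\theta<\pi$.

Define $K(z)F=z^{-\bar\gamma}\psi$ and $K_h(z)F=z^{-\bar\gamma}\psi_h$, where $\psi\in H_0^1$ and $\psi_h\in V_h$ solve

$$q\psi-\psi''=qF,\qquad q(P_x\psi_h,\chi)+(\psi_h',\chi')=q(S_xF,\chi)\quad(\chi\in V_h).$$

**Step 1: a resolvent bound.** Suppose $\phi\in V_h$ satisfies

$$q(P_x\phi,\chi)+(\phi',\chi')=q(\rho,\chi)\quad(\chi\in V_h),\qquad \rho=P_x\rho.$$

Testing with $\phi$ and using the bound on $\arg q$ gives

$$|q|\,\|P_x\phi\|^2+\|\phi'\|^2\le C|q|\,\|\rho\|\,\|P_x\phi\|.$$

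Together with $\|P_x\phi\|\le\|\phi'\|$, this yields

$$\|P_x\phi\|\le C\min\{|q|,1\}\|\rho\|,\qquad\|\phi'\|\le C\min\{|q|,|q|^{1/2}\}\|\rho\|.$$

At a node, $|\phi(x_i)|^2=2\operatorname{Re}\int_0^{x_i}(P_x\phi)\overline{\phi'}$. Therefore

$$\max_i|\phi(x_i)|\le C\min\{|q|,|q|^{1/4}\}\|\rho\|.\tag{22}$$

In particular,

$$\max_i|(K_h(z)F)(x_i)|\le C\min\{|z|^{\gamma-\bar\gamma},|z|^{-b}\}\|F\|.\tag{23}$$

The same argument gives this bound for $K$, at every $x$. The bound is integrable at $z=0$, because $\gamma-\bar\gamma>-1$.

**Step 2: representation of the error.** Put $y_z=I_{-z}g$ and $Y_z=I(1-zJ)^{-1}Sg$. The solution $u$ is the convolution of $g$ with the inverse Laplace transform of $K$. By Fubini's theorem,

$$u(t)=\frac1{2\pi i}\int_\Gamma K(z)y_z(t)\,dz.$$

Simultaneously diagonalizing the two spatial forms in (4) shows that $\mathcal A_\tau W=J^{-1}K_h(J^{-1})Sg$, in the sense of matrix functions. The spectrum of $J^{-1}$ lies to the right of $\Gamma$. Cauchy's formula, justified by (23), therefore gives

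$$U(t_n)=\frac1{2\pi i}\int_\Gamma K_h(z)Y_z(t_n)\,dz.$$

Hence

$$(U-u)(t_n)=\frac1{2\pi i}\int_\Gamma K_h(z)(Y_z-y_z)(t_n)\,dz+\frac1{2\pi i}\int_\Gamma(K_h-K)(z)\,y_z(t_n)\,dz.\tag{24}$$

**Step 3: the temporal error.** Let $z\in\Gamma$, $\xi=-z$, and $v=(1+\xi J)^{-1}Sg-Sy_z'$. Then

$$Iv(t_n)=(Y_z-y_z)(t_n),\qquad \xi^{-1}v+Jv=d(y_z).$$

Pair the second identity with $v$ over $(0,1)\times(0,t_n)$ and take real parts. Since $\operatorname{Re}\xi^{-1}=|\cos\theta|/|z|$, (13) gives

$$\frac{|\cos\theta|}{|z|}\|v\|^2+\tfrac12\|Iv(t_n)\|^2\le\|d(y_z)\|\,\|v\|.$$

Thus $\|(Y_z-y_z)(t_n)\|\le C|z|^{1/2}\|d(y_z)\|$. Since $a<\sigma+1$, Lemmas 2 and 4 give

$$\|d(y_z)\|\le C\varepsilon_a(1+|z|)^{\max\{a-\sigma,0\}-1}[g]_\sigma.$$

By (23), the first integrand in (24) decays with exponent

$$-b+\tfrac12+\max\{a-\sigma,0\}-1<-1.$$

So the first integral is at most $C\varepsilon_a[g]_\sigma$ at every node.

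**Step 4: the spatial error.** By (18), $\psi_h-R\psi$ solves the problem of Step 1 with $\rho=S_x\psi-P_xR\psi$. From (19) and (22),

$$\max_i|(\psi_h-\psi)(x_i)|\le C(1+|q|)^{1/4}\delta(\psi).\tag{25}$$

Let $\|F\|_{C^{2m+1}}\le1$, and extend $F$ to $\mathbb R$ with comparable norm. Put $\zeta=\sqrt q$, so that $\operatorname{Re}\zeta\ge c|\zeta|$. The function $\psi_0=\frac\zeta2e^{-\zeta|\cdot|}*F$ is bounded in $C^{2m+1}$, uniformly in $z$, and

$$\psi(x)=\psi_0(x)-\psi_0(0)\ell(x)-\psi_0(1)\ell(1-x),\qquad\ell(x)=\frac{\sinh(\zeta(1-x))}{\sinh\zeta}.$$

If $|q|\ge1$, then $|\ell^{(k)}(x)|\le C|\zeta|^ke^{-c|\zeta|x}$. If $|q|\le1$, the formula bounds $\psi$ in $C^{2m+1}$. The equation $\psi''=q(\psi-F)$ and the boundary conditions then improve that bound to $C|q|$. In both cases, for $0\le k\le2m$,

$$\min\{x,1-x\}^k\big(|\psi^{(k)}|+|\psi^{(k+1)}|\big)\le C\min\{|q|,|q|^{1/2}\}.$$

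Combining this with (12) and (25), we obtain for every $F\in C^{2m+1}$

$$\max_i|((K_h-K)(z)F)(x_i)|\le C\eta\min\{|z|^{\gamma-\bar\gamma},|z|^{3\gamma/4-\bar\gamma}\}\|F\|_{C^{2m+1}}.$$

The integral estimate in the proof of Lemma 4 gives

$$\|y_z(t)\|_{C^{2m+1}}\le C(1+|z|)^{-1-\min\{\sigma,0\}}\sup_vv^{-\sigma}\|g(v)\|_{C^{2m+1}}.$$

The product of these bounds is integrable on $\Gamma$, because $\min\{\sigma,0\}>\frac34\gamma-\bar\gamma$. This proves (8).

For the graded grids, choose $a$ with $2s/r-\frac12<a<\sigma+b-\frac12$, and take $\varrho=2^r$. Then (7) gives $\varepsilon_a=O(N^{-2s})$. The same computation on each half of $(0,1)$ gives $\eta=O(M^{-2m})$. ∎

## 7. Proof of Theorem 3

**The upper bound.** Positivity implies $\|Q_n\|\le2\|Q_0\|$, so the positivity inequality extends to summable sequences.

Let $z_i=(i+1)\epsilon$ for $0\le i\le s$, with $\epsilon>0$ small, and let $c\in\mathbb R^{s+1}$. Apply positivity to

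$$v_n=\sum_ic_iz_ie^{nz_i}p(z_i)\quad(n\le0),\qquad v_n=0\quad(n>0).$$

This gives

$$\sum_{i,j}c_ic_j\frac{z_iz_j\,p(z_j)^T\widehat Q^{(\nu)}(z_i)p(z_i)}{1-e^{-z_i-z_j}}\ge0.$$

Insert (9), let $\nu\to1$, and symmetrize in $i,j$. We obtain

$$\sum_{i,j}c_ic_jH(z_i,z_j)\ge-C\epsilon^k|c|^2,\qquad H(z,y)=\frac{z+y}{1-e^{-z-y}}\,p(z)\cdot p(y).\tag{26}$$

The function $H$ is smooth near $(0,0)$.

Suppose $k>2s$. Let $\mathcal D$ be the $(s+1)$-dimensional space of functionals

$$\Lambda f=\sum_{l=0}^sa_lf^{(l)}(0).$$

By finite differences, each such functional is the limit as $\epsilon\to0$ of sums $\sum_i c_if(z_i)$ with $|c|=O(\epsilon^{-s})$. So (26) shows that the symmetric form

$$B(\Lambda,\Lambda')=\Lambda_z\Lambda'_yH(z,y)$$

is positive semidefinite on $\mathcal D$.

Choose $\Lambda\ne0$ in $\mathcal D$ that annihilates the $s$ components of $p$. Define $\Lambda^t\in\mathcal D$ by $\Lambda^tf=\Lambda(e^{-tz}f)$. Since

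$$p(z)\cdot p(y)=\int_0^1e^{-tz}e^{-ty}H(z,y)\,dt,$$

we have

$$0=|\Lambda p|^2=\int_0^1B(\Lambda^t,\Lambda^t)\,dt.$$

Thus every $\Lambda^t$, $0\le t\le1$, lies in the kernel of $B$. This kernel is a linear subspace, so it also contains all $t$-derivatives of $\Lambda^t$.

Let $l$ be the largest index with $a_l\ne0$. The $l$th derivative of $\Lambda^t$ at $t=0$ is the functional $f\mapsto(-1)^ll!\,a_lf(0)$. Hence $H(0,0)=|p(0)|^2=0$, a contradiction.

**Attainment.** By (13), each $J_\xi$ is positive, and hence so is $J^\nu$. Use the orthonormal Legendre basis on each unit cell, and let $e_0$ represent the constant $1$. The symbol of $J$ is

$$\widehat J(z)=G+\frac{e_0e_0^T}{e^z-1}.$$

Its symmetric part is positive semidefinite for $z>0$. The symbol of $J^\nu$ is $\int\widehat J(1+\xi\widehat J)^{-1}d\mu_\nu$.

Let $p(z)$ represent $Se^{zt}$ on $(0,1)$. Then $p(0)=e_0$ and $e_0^Tp(z)=(e^z-1)/z$. So $p-z\widehat Jp$ represents $d(e^{zt})$, which is $O(z^{2s})$ by (11). Moreover,

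$$\widehat J(1+\xi\widehat J)^{-1}p-\frac p{z+\xi}=(1+\xi\widehat J)^{-1}\frac{z\widehat Jp-p}{z+\xi}.$$

Integrate against $\mu_\nu$, using (2) and $\|(1+\xi\widehat J)^{-1}\|\le1$. The left side of (9) is then at most $|z\widehat Jp-p|=O(z^{2s})$, uniformly in $\nu$. ∎

## 8. The hypothesis at the initial time

Theorem 3.1 of [1] is stated for all $u\in C^{6,2}_{x,t}$. Its consistency argument also needs smoothness of the extension of $u$ by zero to $t<0$, and without a condition at $t=0$ the statement fails.

Take $\kappa_1=1$, $\kappa_2=0$, $\alpha=\frac12$ and $u=t\sin\pi x$. The first step of the scheme in [1] gives $u_i^1=A\sin\pi x_i$, where

$$A\big(1+\tfrac58\lambda_h\tau^{1/2}\big)=\tau+\pi^{3/2}\tau^{3/2},\qquad\lambda_h=\pi^2+O(h^4).$$

With $h=\tau$,

$$A-\tau\sim\pi^2\big(\pi^{-1/2}-\tfrac58\big)\tau^{3/2},$$

so the error is not $O(\tau^2+h^4)$. Theorems 1 and 2 both cover this solution with $\sigma=0$, and give the full order on graded grids.
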